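\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bd}{\mathcal B_d}
\newcommand{\Nn}{\mathcal N_n}
\newcommand{\Lip}{\operatorname{Lip}}
\allowdisplaybreaks

\title{Adaptive benign overfitting with the smallest Lipschitz constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a regression estimator that interpolates the data almost surely and attains the minimax rate on all H\"older classes at once, for any atomless design on a ball and any noise of bounded conditional variance. If the noise is nondegenerate and light-tailed, then with high probability no interpolant has a smaller Lipschitz constant. We also determine all Sobolev norms of integer order for which a nearly norm-minimizing interpolant can be rate optimal.
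\end{abstract}

\section{Introduction}

An estimator overfits benignly if it reproduces noisy training labels exactly and still predicts well. In high-dimensional linear regression, this can happen for the interpolant of least norm \cite{BLLT}. In nonparametric regression of fixed dimension $d$, the known results point in two different directions.

On the positive side, interpolation is compatible with minimax optimality. This was proved in \cite{BRT} for the Nadaraya--Watson estimator with a singular kernel and H\"older smoothness $\beta\le2$. The work closest to ours is that of Chhor, Sigalla and Tsybakov \cite[Theorem 2]{CST}. By aggregating local polynomial estimators with singular kernels, they obtained the rate $n^{-2\beta/(2\beta+d)}$ adaptively over $\beta\in(0,\beta_{\max}]$, with an estimator that is continuous and interpolating with high probability. They assume subgaussian noise, a known bound on the regression function, and a design density bounded from above and below on a convex support. Other constructions add narrow spikes to a good estimator, see \cite{HHLS,PY}. None of these estimators is shown to be as regular as the data permit.

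On the negative side, the most regular interpolants have been found to be inconsistent. This was shown for the Laplace kernel in \cite{RZ}, and for the Sobolev spaces $W^{k,2}$ with $d/2<k<3d/4$ in \cite{Bu}. In the same range, it holds for every interpolant whose norm is within a constant factor of the minimum \cite{HHLS}. Recently, Karhadkar, Sietsema, Needell and Mont\'ufar \cite{KSNM} extended the last statement to $W^{k,p}$ with $d/p<k<3d/(2p)$. Together, these results suggest that a benign interpolant has to be much rougher than interpolation itself requires.

We show that this is not so, and that the answer depends on the norm. Our results are as follows.
\begin{itemize}
\item[(i)] A single estimator without tuning parameters interpolates almost surely and attains the rate $n^{-2\beta/(2\beta+d)}$ for all $\beta>0$. It needs only bounded conditional variance and an atomless design. For subgaussian noise that is not identically zero, its Lipschitz constant is, with high probability, \emph{exactly the smallest among all interpolants} (Theorem \ref{t2}).
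\item[(ii)] For every integer $k\ge1$ and $p\in[1,\infty]$ with $kp>d$, we find the best exponent of convergence for interpolants of nearly minimal $W^{k,p}$-norm (Theorem \ref{t3}). For $k=1$, such interpolants can be minimax optimal if and only if $p\ge2(\beta+d)$. The space $W^{1,\infty}$ is the only one in which they can be optimal for all $\beta$.
\end{itemize}
Item (i) strengthens the conclusion of \cite[Theorem 2]{CST} under weaker assumptions. Item (ii) enlarges, for the squared loss, the range of inconsistency found in \cite{KSNM}, and shows that some restriction on $(k,p)$ is necessary there.

To obtain (i), we truncate a pilot estimator between the extremal Lipschitz extensions of the data, which go back to \cite{McS,Wh}. These extensions have been used for noisy regression when exact fit is not required, see \cite{HRC,HGK}. The pilot is built from standard tools. The new point is that the truncation costs only about $1/n$ in risk, whatever the design. We prove this by a leave-one-out count of the kind used in scenario optimization and sample compression \cite{CC,HK}.

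\section{Preliminaries}

\subsection{Notation}

The Euclidean norm is $\|\cdot\|$, and $\Bd$ is the closed unit ball of $\R^d$. For a function $g$, we write $\|g\|_\infty$ for the supremum of $|g|$ over its domain, $\Lip(g)$ for its Lipschitz constant and $D^\alpha g$ for its partial derivatives. For $a\le b$ we set $[y]_a^b=(y\vee a)\wedge b$. The letters $c,C$ stand for positive constants that do not depend on $n$ and may change between occurrences. Throughout,
\[
T_n=\exp\big(\sqrt{\log n}\big).
\]
This sequence grows faster than any power of $\log n$ and more slowly than any power of $n$.

\subsection{Model}

We observe $n\ge4$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)\in\Bd\times\R$. Let $f(x)=\E(Y|X=x)$, $\xi=Y-f(X)$ and $\xi_i=Y_i-f(X_i)$. The law of $X$ is $P_X$, and $\|g\|_{L_2}^2=\int g^2dP_X$. A function $u$ is an \emph{interpolant} if $u(X_i)=Y_i$ for all $i$.

\medskip\noindent
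{\bf Assumption (A1).} {\it $P_X$ has no atoms, and $\E(\xi^2|X=x)\le\sigma^2$ for all $x$ and some $\sigma>0$.}

\medskip
This is all we need for the risk bounds of Sections \ref{s4} and \ref{s5}. For minimality of the Lipschitz constant, the labels must actually be noisy. For $\eta\in(0,1]$, set
\[
S_\eta=\big\{x\in\Bd:\ \Pb(\xi\ge\eta|X=x)\ge\eta,\ \ \Pb(\xi\le-\eta|X=x)\ge\eta\big\}.
\]
{\bf Assumption (A2).} {\it $P_X(S_\eta)\ge\eta$.}

\medskip
Since $\xi$ is conditionally centered, (A2) holds for some $\eta$ unless $\xi=0$ almost surely.

\subsection{H\"older classes of functions}

\begin{defi}
Let $\beta,L>0$ and let $\ell$ be the largest integer strictly below $\beta$. The class $\Sigma(\beta,L)$ consists of all $f\in C^\ell(\Bd)$ such that $\|D^\alpha f\|_\infty\le L$ for $|\alpha|\le\ell$ and $|D^\alpha f(x)-D^\alpha f(x')|\le L\|x-x'\|^{\beta-\ell}$ for $|\alpha|=\ell$.
\end{defi}

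This class contains the one with the same name in \cite{CST}. Its elements satisfy $|f(x)-f(x')|\le CL\|x-x'\|^{\beta\wedge1}$. The rate $n^{-2\beta/(2\beta+d)}$ cannot be improved on it, even for uniform design and Gaussian noise \cite{St}.

Let $\mathcal T_N$ be the space of real $2\pi$-periodic trigonometric polynomials on $\R^d$ of degree at most $N$ in each variable. Its dimension is $(2N+1)^d$, and Bernstein's inequality states that
\begin{equation}\label{bern}
\|D^\alpha g\|_\infty\le N^{|\alpha|}\|g\|_\infty,\qquad g\in\mathcal T_N.
\end{equation}
The next fact is classical. All proofs are in the Appendix.

\begin{lem}\label{approx}
There is $C_0=C_0(\beta,d)$ such that, for every $f\in\Sigma(\beta,L)$ and $N\ge1$, some $g\in\mathcal T_N$ satisfies $\|g\|_\infty\le C_0L$ and $\sup_{\Bd}|g-f|\le C_0LN^{-\beta}$.
\end{lem}

\section{Lipschitz envelopes and interpolation}

Under (A1), the design points are almost surely distinct. Put
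\[
\Lambda_n=\max_{i\ne j}\frac{|Y_i-Y_j|}{\|X_i-X_j\|},\qquad
\delta_n=\min_{i\ne j}\|X_i-X_j\|,\qquad Y_n^*=\max_{1\le i\le n}|Y_i|.
\]
Every interpolant $u$ has $\Lip(u)\ge\Lambda_n$.

\begin{defi}[Envelope truncation]
For $\lambda\ge\Lambda_n$ and $g:\R^d\to\R$, let
\[
u^-_\lambda(x)=\max_i\big(Y_i-\lambda\|x-X_i\|\big),\qquad
u^+_\lambda(x)=\min_i\big(Y_i+\lambda\|x-X_i\|\big),
\]
and define $g^{[\lambda]}(x)=\big[g(x)\big]_{u^-_\lambda(x)}^{u^+_\lambda(x)}$.
\end{defi}

\begin{lem}\label{env}
For $\lambda\ge\Lambda_n$ we have $u_\lambda^-\le u_\lambda^+$. The function $g^{[\lambda]}$ is an interpolant, $|g^{[\lambda]}|\le|g|\vee Y_n^*$, and $\Lip(g^{[\lambda]})\le\lambda\vee\Lip(g)$.
\end{lem}

Hence $g^{[\Lambda_n]}$ minimizes the Lipschitz constant among interpolants as soon as $\Lip(g)\le\Lambda_n$. This is a mild condition, because a noisy sample contains nearby points with different labels.

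\begin{lem}\label{pair}
Let $K\ge n$, and let $A_1,\dots,A_K$ be disjoint Borel subsets of $S_\eta$, possibly empty, with $\sum_lP_X(A_l)\ge\eta'>0$. With probability at least $1-2\exp(-cn^2/K)$, where $c=c(\eta,\eta')$, some $A_l$ contains two points $X_i,X_j$ with $\xi_i\ge\eta$ and $\xi_j\le-\eta$.
\end{lem}

\begin{cor}\label{slope}
Let (A1) and (A2) hold and $f\in\Sigma(\beta,L)$. Then $\Lambda_n\ge\sqrt d\,n^{1/d}T_n$ with probability at least $1-Ce^{-\sqrt n}$, where $C=C(\beta,L,d,\eta)$.
\end{cor}

\section{Risk of the truncated estimator}\label{s4}

We now show that any estimator can be made interpolating at a nearly parametric cost. Along with the minimal slope $\Lambda_n$, we consider a version that guards against very large labels:
\[
\lambda(T)=\begin{cases}\Lambda_n&\text{if }Y_n^*\le T,\\ 4Y_n^*/\delta_n&\text{if }Y_n^*>T.\end{cases}
\]
Note that $\lambda(T)\ge\Lambda_n$ in both cases.

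\begin{thm}\label{t1}
Let (A1) hold and $\|f\|_\infty\le L$. Let $g$ be any estimator, possibly depending on the whole sample.

(i) With $Y_{n+1}^*$ the largest absolute label in a sample of size $n+1$,
\[
\E\|g^{[\Lambda_n]}-f\|_{L_2}^2\le\E\|g-f\|_{L_2}^2+\frac{2\sigma^2+2\E(L+Y^*_{n+1})^2}{n+1}.
\]

(ii) For every $T\ge L$,
\[
\E\|g^{[\lambda(T)]}-f\|_{L_2}^2\le\E\|g-f\|_{L_2}^2+\frac{4\sigma^2+16T^2}{n+1}.
\]
\end{thm}

{\bf Remark 1.} The leading constant is $1$, and the remainders depend neither on $d$ nor on the regularity of the design. For subgaussian noise the remainder in (i) is $O(n^{-1}\log n)$. Thus truncation preserves the rate of a nonparametric estimator together with its asymptotic constant.

{\bf Remark 2.} Under (A1) alone, the guard cannot be dropped. Let $X$ be uniform on $\Bd$ and $f=0$. Let $\xi$ be independent of $X$, equal to each of $\pm\sqrt n$ with probability $1/(2n)$ and to $0$ otherwise, so that $\sigma=1$. With probability at least $e^{-2}$, exactly one label is nonzero and its design point is at distance at least $n^{-1/d}$ from the others. Then $\Lambda_n\le n^{1/2+1/d}$, and every $\Lambda_n$-Lipschitz interpolant is at least $\sqrt n/2$ in absolute value within distance $n^{-1/d}/2$ of that point. Its loss is therefore bounded away from zero.

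\section{Adaptive interpolating estimator}\label{s5}

Split the sample into parts $\mathcal D_1$ and $\mathcal D_2$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. The estimator is defined in three steps, with minimizers chosen measurably.
\begin{enumerate}
\item For all $N,B\in\{1,2,4,\dots\}$ with $N\le n^{1/d}$ and $B\le T_n$, let $g_{N,B}$ be a least squares estimator on $\mathcal D_1$ over the set $\{g\in\mathcal T_N:\|g\|_\infty\le B\}$.
\item Let $\hat g_n$ be a least squares estimator on $\mathcal D_2$ over the convex hull of the $g_{N,B}$. This is convex aggregation in the sense of \cite{Ne}.
\item Using the envelopes of the whole sample, set
\begin{equation}\label{final}
\hat f_n=\hat g_n^{\,[\lambda(T_n)]}.
\end{equation}
\end{enumerate}
The first two steps are both covered by the following bound of standard type. Its proof uses the offset symmetrization of \cite{LRS}.

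\begin{lem}\label{ls}
Let (A1) hold. Let $\mathcal G$ be a compact convex subset of a $D$-dimensional linear space of Borel functions, with $\|g\|_\infty\le B$ on $\mathcal G$. A least squares estimator $\hat g$ over $\mathcal G$ based on $n$ observations satisfies
\[
\E\|\hat g-f\|_{L_2}^2\le6\min_{g\in\mathcal G}\|g-f\|_{L_2}^2+(4\sigma^2+128B^2)\frac Dn.
\]
\end{lem}

\begin{thm}\label{t2}
Let (A1) hold and let $\hat f_n$ be given by \eqref{final}.

(i) Almost surely, $\hat f_n$ is a Lipschitz interpolant. For all $\beta>0$ and $L>0$,
\[
\sup_{f\in\Sigma(\beta,L)}\E\|\hat f_n-f\|_{L_2}^2\le Cn^{-\frac{2\beta}{2\beta+d}},
\]
where $C$ depends only on $\beta,L,d,\sigma$.

(ii) If (A2) also holds and $f\in\Sigma(\beta,L)$, then
\[
\Lip(\hat f_n)=\min\big\{\Lip(u):\ u(X_i)=Y_i,\ i=1,\dots,n\big\}
\]
with probability at least $1-n\Pb(|Y|>T_n)-C'e^{-\sqrt n}$, where $C'$ depends only on $\beta,L,d,\eta$.
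\end{thm}

If $\E\exp(|\xi|^a)<\infty$ for some $a>0$, the exceptional probability in (ii) decays faster than any power of $n$. This covers the subgaussian noise of \cite{CST}. Minimizers of the Lipschitz constant are not unique, and the theorem concerns the particular one selected by \eqref{final}.

\section{Interpolants of nearly minimal Sobolev norm}

We next ask whether the Lipschitz constant in Theorem \ref{t2} can be replaced by another measure of regularity. Fix an integer $k\ge1$ and $p\in[1,\infty]$ with $kp>d$, so that functions in $W^{k,p}(\R^d)$ are continuous. Set
\[
\|u\|_{k,p}=\sum_{|\alpha|\le k}\|D^\alpha u\|_{L_p(\R^d)},\qquad
\Nn=\inf\big\{\|u\|_{k,p}:\ u\text{ is an interpolant}\big\}.
\]
We say that an interpolating estimator $\tilde f_n$ has \emph{nearly minimal norm} if $\|\tilde f_n\|_{k,p}/\Nn=O_P(1)$.

\medskip\noindent
{\bf Assumption (A3).} {\it $P_X$ has a Lebesgue density $\rho\le\rho_{\max}$. There is a cube $Q_0\subset S_\eta$ on which $\rho\ge\rho_{\min}>0$. For every $q>0$, $\sup_x\E(|\xi|^q|X=x)<\infty$.}

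\medskip
In this section, constants may depend on $k,p,d,\beta,L$ and on the quantities in (A3). All bounds are uniform over $f\in\Sigma(\beta,L)$. Define
\[
\begin{array}{lll}
p_*=2d,&\displaystyle\kappa=\Big(\frac{p-2d}{p-d}\Big)_+&\text{if }k=1,\\[4mm]
p_*=d,&\displaystyle\kappa=\Big(\frac{p-d}{kp-d}\wedge\frac{d-2}{d}\Big)_+\quad&\text{if }k\ge2,
\end{array}
\]
where the ratios are understood as limits if $p=\infty$.

\begin{thm}\label{t3}
Let (A3) hold and $f\in\Sigma(\beta,L)$.

(i) Let $p\ne p_*$. For any $A\ge1$ and $\varepsilon>0$ there is $c>0$ such that, for all large $n$, with probability at least $1-\varepsilon$ every interpolant $u$ with $\|u\|_{k,p}\le A\Nn$ satisfies
\[
\|u-f\|_{L_2}^2\ge cn^{-\kappa}.
\]
If $p<p_*$, then $c$ does not depend on $\varepsilon$. If $p=p_*$, the statement holds with $\kappa$ replaced by any $\gamma>0$.

(ii) Let $\kappa>0$, and let a bound $L_0\ge\|f\|_\infty$ be given. There is an infinitely differentiable estimator $\tilde f_n$, depending on $k,p,L_0,\rho_{\max}$ but not on $\beta$ or $L$, that interpolates almost surely, has nearly minimal norm, and satisfies
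\[
\|\tilde f_n-f\|_{L_2}^2=O_P\big(n^{-\frac{2\beta}{2\beta+d}}+n^{-\kappa}\big).
\]
\end{thm}

Solving the inequality $\kappa\ge2\beta/(2\beta+d)$ gives the following characterization.

\begin{cor}
Under (A3), an interpolating estimator of nearly minimal norm with loss $O_P(n^{-2\beta/(2\beta+d)})$ on $\Sigma(\beta,L)$ exists if and only if
\[
k=1\ \text{ and }\ p\ge2(\beta+d),\qquad\text{or}\qquad
k\ge2\ \text{ and }\ \beta\le\frac{d(1-d/p)}{2(k-1)}\wedge\frac{d(d-2)}4.
\]
\end{cor}

{\bf Remark 3.} The range $k<3d/(2p)$ of \cite{KSNM} lies strictly inside the region $p<p_*$, where $\kappa=0$. For instance, if $p=2$ and $d\ge3$, Theorem \ref{t3} gives inconsistency for every integer $k>d/2$. On the other hand, \cite{KSNM} allows more general losses, and \cite{Bu,HHLS} allow fractional orders.

{\bf Remark 4.} For $p<p_*$, the norm $\Nn$ is governed by typical spacings, of order $n^{-1/d}$. For $p>p_*$, it is governed by the smallest spacings, of order $n^{-2/d}$, which leaves room for narrow spikes at most other points. The lower bound \eqref{bulk} below follows the argument of \cite{RZ,Bu,KSNM}. The exponent $(d-2)/d$ comes from the overshoot of a smooth interpolant near a close pair. A related effect was found in \cite{JVS} for univariate ReLU networks.

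\section{Conclusion}

Adaptive minimax estimation is compatible with exact interpolation at the smallest possible Lipschitz constant, and this requires no regularity of the design. Among Sobolev norms of integer order, only the Lipschitz norm allows nearly minimal interpolants to be optimal for every smoothness. Our estimators are still spiky, but the steepness of their spikes is already forced by the data.

Some questions remain. At $p=p_*$ we exclude polynomial rates but do not decide consistency. Theorem \ref{t3}(ii) makes no claim about exact minimizers of the Sobolev norm, and we have not treated fractional orders.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{approx}]
By Whitney's extension theorem \cite[Chapter VI, Theorem 4]{Stein}, $f$ extends to $\R^d$ with $\beta$-H\"older norm at most $CL$. Multiply the extension by a fixed smooth function that equals $1$ on $\Bd$ and is supported in $(-2,2)^d$, and periodize. The result $F$ has $\beta$-H\"older norm at most $CL$. For such $F$, the multivariate Jackson theorem \cite[Section 5.3]{Ti} gives $g\in\mathcal T_N$ with $\|F-g\|_\infty\le CLN^{-\beta}$. Both claims follow.
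\end{proof}

\begin{proof}[Proof of Lemma \ref{env}]
For all $i,j,x$ we have $Y_i-Y_j\le\lambda\|x-X_i\|+\lambda\|x-X_j\|$, so $u_\lambda^-\le u_\lambda^+$. Also $u_\lambda^+(X_i)\le Y_i\le u_\lambda^-(X_i)$, so both envelopes equal $Y_i$ at $X_i$. The bound on $|g^{[\lambda]}|$ follows from $u^-_\lambda\le Y_n^*$ and $u^+_\lambda\ge-Y_n^*$. Finally, maxima and minima preserve a common Lipschitz bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pair}]
Extend the sample to an infinite i.i.d.\ sequence, and let $\nu$ be an independent Poisson variable with mean $n/2$. Then $\Pb(\nu>n)\le e^{-n/6}$. Among the first $\nu$ observations, count those with $X_i\in A_l$, $\xi_i\ge\eta$ and those with $X_i\in A_l$, $\xi_i\le-\eta$. These $2K$ counts are independent Poisson variables with means at least $x_l=n\eta P_X(A_l)/2$. The probability that no $A_l$ contains both types is at most
\[
\prod_l\big(1-(1-e^{-x_l})^2\big)=\exp\Big(-\sum_lh(x_l)\Big),\qquad h(x)=x-\log(2-e^{-x}).
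\]
Since $h(0)=0$ and $h'(x)=1-(2e^x-1)^{-1}$, the function $h$ is convex and increasing, and $h(x)\ge cx^2$ on $[0,1]$. By Jensen's inequality, $\sum_lh(x_l)\ge Kh(n\eta\eta'/(2K))\ge cn^2/K$. It remains to add $e^{-n/6}\le e^{-n^2/(6K)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{slope}]
Cover $\Bd$ by $K$ disjoint cubes of side $t=\eta/(dn^{1/d}T_n)$, with $n\le K\le CnT_n^d$. Apply Lemma \ref{pair} to their intersections with $S_\eta$. With probability at least $1-2\exp(-cn/T_n^d)$, there is a pair with $\|X_i-X_j\|\le\sqrt d\,t$ and $Y_i-Y_j\ge2\eta-CLt^{\beta\wedge1}$. For large $n$ the last quantity is at least $\eta$, which gives the claim. The remaining values of $n$ are absorbed in $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $I_\lambda(x)=[u_\lambda^-(x),u_\lambda^+(x)]$ and
\[
\Delta_\lambda(x)=\operatorname{dist}\big(f(x),I_\lambda(x)\big)=\max_i\big(|Y_i-f(x)|-\lambda\|x-X_i\|\big)_+\le L+Y_n^*.
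\]
The point $g^{[\lambda]}(x)$ either lies between $g(x)$ and $f(x)$, or is the point of $I_\lambda(x)$ nearest to $f(x)$. Therefore
\[
\big(g^{[\lambda]}(x)-f(x)\big)^2\le\big(g(x)-f(x)\big)^2+\Delta_\lambda(x)^2.
\]
Let $(X_0,Y_0)$ be a further independent observation. It suffices to bound $\E\Delta_\lambda(X_0)^2$.

{\it Proof of (i).} Write $\Delta=\Delta_{\Lambda_n}(X_0)$ and $I=I_{\Lambda_n}(X_0)$. Condition on the sample and on $X_0$. If $\Delta>0$, the interval $I$ lies on one side of $f(X_0)$, at distance $\Delta$. By Cantelli's inequality, the conditional probability of $Y_0\in I$ is then at most $\sigma^2/(\sigma^2+\Delta^2)$. In all cases,
\begin{equation}\label{cant}
\Delta^2\le(\sigma^2+\Delta^2)\,\Pb\big(Y_0\notin I\,\big|\,X_0,(X_i,Y_i)_{i=1}^n\big).
\end{equation}
For $0\le j\le n$, let $E_j$ be the event that $j$ belongs to every pair $\{i,i'\}\subset\{0,\dots,n\}$ maximizing $|Y_i-Y_{i'}|/\|X_i-X_{i'}\|$. At most two of the events $E_j$ occur. If $Y_0\notin I$, some pair $\{0,i\}$ has slope larger than $\Lambda_n$, so $E_0$ occurs. The variable $V=\sigma^2+(L+\max_{0\le i\le n}|Y_i|)^2$ is a symmetric function of the $n+1$ observations. By \eqref{cant} and exchangeability,
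\[
\E\Delta^2\le\E\big[V\one(E_0)\big]=\frac1{n+1}\E\Big[V\sum_{j=0}^n\one(E_j)\Big]\le\frac{2\E V}{n+1}.
\]

{\it Proof of (ii).} On $\{Y_n^*\le T\}$ we have $\lambda(T)=\Lambda_n$ and $\Delta\le2T$. By \eqref{cant}, this event contributes at most $(\sigma^2+4T^2)\Pb(E_0)\le2(\sigma^2+4T^2)/(n+1)$.

On $\{Y_n^*>T\}$ we have $|Y_i-f(X_0)|\le2Y_n^*=\lambda(T)\delta_n/2$ for all $i$, whence
\[
\Delta_{\lambda(T)}(X_0)^2\le\sum_{i=1}^n\big(Y_i-f(X_0)\big)^2\,\one\big(\|X_0-X_i\|<\delta_n/2\big).
\]
Given $X_0,\dots,X_n$, each square has expectation at most $\sigma^2+4L^2$. At most one indicator is nonzero. If one is, then $0$ belongs to every closest pair among $X_0,\dots,X_n$, which has probability at most $2/(n+1)$ by the same count as above. This event therefore contributes at most $2(\sigma^2+4T^2)/(n+1)$ as well.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ls}]
Let $\mathcal V$ be the ambient linear space and $\|\cdot\|_n$ the empirical norm, and fix $g\in\mathcal G$. Identify functions with their vectors of values at the design points, and let $\Pi$ be the orthogonal projection onto $\mathcal V$. Then $\hat g$ is the projection of $\Pi Y$ onto $\mathcal G$. Projections onto convex sets are contractions, so $\|\hat g-g\|_n\le\|\Pi(Y-g)\|_n$. Hence
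\begin{equation}\label{emp}
\E\|\hat g-g\|_n^2\le\|g-f\|_{L_2}^2+\sigma^2D/n.
\end{equation}
Let $\epsilon_i$ be independent random signs. We use the contraction principle in the following form \cite[Lemma 5]{MZ}: if $\phi$ is $a$-Lipschitz and $\Psi$ is any function of $v$, then
\[
\E\sup_v\Big[\sum_i\epsilon_i\phi(v_i)+\Psi(v)\Big]\le\E\sup_v\Big[a\sum_i\epsilon_iv_i+\Psi(v)\Big].
\]
The square is $4B$-Lipschitz on $[-2B,2B]$. Symmetrization and contraction give
\begin{align*}
\E\sup_{v\in\mathcal G-g}\big[\|v\|_{L_2}^2-2\|v\|_n^2\big]
&\le\E\sup_{v\in\mathcal G-g}\Big[\frac4n\sum_i\epsilon_iv(X_i)^2-\|v\|_{L_2}^2\Big]\\
&\le\E\sup_{v\in\mathcal V}\Big[\frac{16B}n\sum_i\epsilon_iv(X_i)-\|v\|_{L_2}^2\Big]\le\frac{64B^2D}n.
\end{align*}
The last supremum is computed in an $L_2$-orthonormal basis of $\mathcal V$ modulo null functions. With \eqref{emp}, we get $\E\|\hat g-g\|_{L_2}^2\le2\|g-f\|_{L_2}^2+(2\sigma^2+64B^2)D/n$. Now use $\|\hat g-f\|_{L_2}^2\le2\|\hat g-g\|_{L_2}^2+2\|g-f\|_{L_2}^2$.
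\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The function $\hat g_n$ is a trigonometric polynomial of degree at most $n^{1/d}$, bounded by $T_n$. By \eqref{bern},
\begin{equation}\label{pilotder}
\|D^\alpha\hat g_n\|_\infty\le n^{|\alpha|/d}T_n,\qquad\Lip(\hat g_n)\le\sqrt d\,n^{1/d}T_n.
\end{equation}
Lemma \ref{env} shows that $\hat f_n$ is a Lipschitz interpolant. It also shows that $\Lip(\hat f_n)=\Lambda_n$ whenever $Y_n^*\le T_n$ and $\Lambda_n\ge\sqrt d\,n^{1/d}T_n$. Thus (ii) follows from Corollary \ref{slope}.

We turn to the risk. Suppose first that $T_n\ge2(1\vee L\vee C_0L)$. Then the grid contains a value $B$ with $C_0L\le B\le2(1\vee C_0L)$ and a value $N$ with $N\le n^{1/(2\beta+d)}<2N$. For this pair, Lemmas \ref{approx} and \ref{ls} yield
\[
\E\|g_{N,B}-f\|_{L_2}^2\le C\big(N^{-2\beta}+N^d/n\big)\le Cn^{-\frac{2\beta}{2\beta+d}}.
\]
The grid has at most $C\log^2n$ elements. Applying Lemma \ref{ls} conditionally on $\mathcal D_1$, we obtain
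\begin{equation}\label{pilot}
\E\|\hat g_n-f\|_{L_2}^2\le6\E\|g_{N,B}-f\|_{L_2}^2+\frac{CT_n^2\log^2n}n\le Cn^{-\frac{2\beta}{2\beta+d}}.
\end{equation}
By Theorem \ref{t1}(ii), passing to $\hat f_n$ adds at most $CT_n^2/n$, which is of smaller order.

The remaining values of $n$ are bounded in terms of $\beta,L,d$. For them it is enough to note that $|\hat f_n|\le T_n\vee Y_n^*$ and $\E(Y_n^*)^2\le n(\sigma^2+L^2)$.
\end{proof}

For Theorem \ref{t3} we need smooth functions that equal $1$ at one design point and vanish at the others. For $k\ge2$, bumps that simply avoid the neighbors can have too large a norm, so we multiply a wider bump by affine factors. Set
\[
U=n^{1/d},\qquad r=c_0/U,\qquad M_i=\operatorname{Card}\{j\ne i:\|X_j-X_i\|\le2r\}.
\]
Let $q=2d+4+p$ if $p<\infty$, and $q=2d+4$ otherwise.

\begin{lem}\label{card}
Let $\rho\le\rho_{\max}$, and let $c_0=c_0(d,q,\rho_{\max})\in(0,1]$ be small enough. For each $i$ there is a variable $H_i\ge1$, determined by $X_i$ and the design points within distance $r$ of it, with the following properties. Call $\tau>0$ admissible for $i$ if $\tau\le1$ when $k\ge2$, and if $\tau\le1/H_i$ when $k=1$.

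(a) Almost surely, for each admissible $\tau$ there is $\varphi_{i,\tau}\in C^\infty(\R^d)$, supported within distance $\tau r$ of $X_i$, such that $\varphi_{i,\tau}(X_j)=\one(i=j)$ and
\[
\|D^\alpha\varphi_{i,\tau}\|_\infty\le C(1+M_i)^k2^{M_i}(\tau r)^{-|\alpha|}(1\vee\tau H_i),\qquad|\alpha|\le k.
\]

(b) For $0\le\gamma<d$, we have $\E[3^{qM_i}H_i^\gamma]\le C_\gamma$.

(c) If $k=1$ or $d\ge2$, then $\E[3^{qM_i}\one(H_i\ge y)]\le Cy^{-d}$ for all $y\ge1$.
\end{lem}

\begin{proof}
Let $z_1,\dots,z_\nu$ be the vectors $X_j-X_i$, $j\ne i$, of length at most $r$, ordered by increasing length. Fix $\chi\in C^\infty$ supported in the open unit ball, with $\chi(0)=1$. Put $t=\tau r$ and $b=3^q$. If $\nu=0$, we take $H_i=1$.

{\it Proof of (a).} If $k=1$, take $H_i=r/\|z_1\|$ and $\varphi_{i,\tau}(x)=\chi((x-X_i)/t)$.

If $k\ge2$, start with the list $\mathcal W$ of the vectors $w_l=z_l/\|z_l\|^2$. When $d\ge2$ and $\nu\ge2$, let $\vartheta$ be the angle between $z_1$ and $z_2$. Almost surely $\sin\vartheta>0$. Let $w_*$ be the sum of the two vectors of the basis dual to $(z_1,z_2)$ in their span. Then
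\[
\langle w_*,z_1\rangle=\langle w_*,z_2\rangle=1,\qquad\|w_*\|\le\frac2{\|z_1\|\sin\vartheta}.
\]
If $2/\sin\vartheta<r/\|z_2\|$, replace $w_1$ and $w_2$ in $\mathcal W$ by the single vector $w_*$. Define
\[
H_i=\prod_{w\in\mathcal W}r\|w\|,\qquad
\varphi_{i,\tau}(x)=\chi\Big(\frac{x-X_i}t\Big)\prod_{w\in\mathcal W:\ t\|w\|\ge1}\big(1-\langle w,x-X_i\rangle\big).
\]
Every $z_l$ satisfies $\langle w,z_l\rangle=1$ for some $w\in\mathcal W$. If $\|z_l\|\le t$, this $w$ appears in the second product. Hence $\varphi_{i,\tau}(X_j)=\one(i=j)$. On the support, each affine factor is bounded by $2t\|w\|$ and has gradient of norm $\|w\|$. Since $r\|w\|\ge1$ for all $w\in\mathcal W$, the product of the numbers $t\|w\|$ over the retained factors is at most $1\vee\tau H_i$. Leibniz's rule gives (a).

{\it Proof of (b).} Condition on $X_i$ and set $a_j=\|X_j-X_i\|/r$ for $j\ne i$. These variables are independent, with densities at most $C\rho_{\max}c_0^da^{d-1}/n$. In all cases $H_i\le\prod_{j\ne i}(1\vee a_j^{-1})$, so
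\[
\E[b^{M_i}H_i^\gamma]\le\Big(1+\frac Cn\int_0^2(1\vee a^{-\gamma})a^{d-1}da\Big)^{n-1}\le C_\gamma.
\]

{\it Proof of (c).} By (b) we may assume $y>1$. If $k=1$, or on the event $\nu\le1$, the inequality $H_i\ge y$ forces $a_j\le1/y$ for some $j$. A union bound and the above computation with $\gamma=0$ bound the corresponding expectation by $Cy^{-d}$.

It remains to treat $k\ge2$, $d\ge2$ and $\nu\ge2$. Suppose that $X_j$ and $X_{j'}$ are the nearest and second nearest neighbors of $X_i$, and write $a=a_{j'}\le1$. Then $H_i\ge y$ implies
\begin{equation}\label{near}
a_j\le\frac\Gamma y\Big(\frac1a\wedge\frac2{\sin\vartheta}\Big),\qquad
\Gamma=\prod_{l\notin\{i,j,j'\}:\ a\le a_l\le1}a_l^{-1}.
\end{equation}
For fixed $(j,j')$, we integrate first over $X_j$, then over the points $X_l$, and last over $X_{j'}$.

The fraction of directions with $2/\sin\vartheta>s$ is at most $Cs^{1-d}$. Hence the average of $(a^{-1}\wedge2/\sin\vartheta)^d$ over directions is at most $C\int_0^{1/a}s^{d-1}s^{1-d}ds=C/a$. In polar coordinates, the probability of \eqref{near} with respect to $X_j$ is therefore at most $C\Gamma^d/(ny^da)$.

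Next, by independence,
\[
\E\Big[\Gamma^d\prod_{l\notin\{i,j,j'\}}b^{\one(a_l\le2)}\,\Big|\,X_i,X_{j'}\Big]
\le\Big(1+\frac{C_db\rho_{\max}c_0^d}n\log\frac ea\Big)^n\le\Big(\frac ea\Big)^{1/2},
\]
where $c_0$ is chosen so that $C_db\rho_{\max}c_0^d\le1/2$. Integrating over $X_{j'}$ and summing over the at most $n^2$ pairs $(j,j')$, we get the bound $Cb^2y^{-d}\int_0^1a^{d-5/2}da$. The integral is finite because $d\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Put $m=k-d/p>0$. Let $\mu=m$ if $k=1$ and $\mu=1$ if $k\ge2$, and set $R_n=U^{m+\mu}$. Note that $\mu p-d$ has the sign of $p-p_*$.

\medskip
{\it Step 1. Sums of local functions.} Let $e_i$ be random variables with $|e_i|\le|\xi_i|+C$, and let $\tau_i$ be admissible for $i$. Set $W_i=(1+|e_i|)3^{M_i}$ and $v=\sum_ie_i\varphi_{i,\tau_i}$, so that $v(X_i)=e_i$. A point in the support of the $i$th term lies in at most $1+M_i$ of the supports. Since $(1+M)^{k+1}2^M\le C3^M$, Lemma \ref{card}(a) gives
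\begin{align}
\|v\|_{k,p}&\le CU^m\|(F_i)_i\|_{\ell_p},\qquad F_i=W_i(1\vee\tau_iH_i)\tau_i^{-m},\label{vnorm}\\
\|v\|_{L_2}^2&\le\frac Cn\sum_iW_i^2(1\vee\tau_iH_i)^2\tau_i^d.\label{vloss}
\end{align}
The conditional moments of $\xi_i$ are bounded, so parts (b) and (c) of Lemma \ref{card} hold with $W_i^q$ in place of $3^{qM_i}$.

Suppose that $k=1$ or $d\ge2$. Then $\Pb(\max_iH_i>A'U)\le C(A')^{-d}$ for $A'\ge1$. For $\gamma>d$, summing (c) over dyadic levels gives $\E[W_i^qH_i^\gamma\one(H_i\le A'U)]\le C(A'U)^{\gamma-d}$. Therefore
\begin{equation}\label{heavy}
\sum_iW_i^q(H_i/U)^\gamma=O_P(1),\qquad\gamma>d.
\end{equation}
We take $\gamma=\mu p$ if $p<\infty$, and bound the $\ell_\infty$-norm by the $\ell_{d+1}$-norm if $p=\infty$. This yields
\begin{equation}\label{heavy2}
\|(W_iH_i^\mu)_i\|_{\ell_p}=O_P(U^\mu),\qquad p>p_*.
\end{equation}

\medskip
{\it Step 2. Upper bounds on $\Nn$.} Take $e_i=Y_i$ and the largest admissible $\tau_i$. By \eqref{vnorm}, $\Nn\le CU^m\|(W_iH_i^\mu)_i\|_{\ell_p}$. We claim that
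\begin{align}
&\Pb(\Nn\le CU^k)\to1&&\text{if }p<p_*,\label{N1}\\
&\Nn=O_P(n^\gamma R_n)\text{ for every }\gamma>0&&\text{if }p\ge p_*,\label{N2}\\
&\Nn=O_P(R_n)&&\text{if }p>p_*\text{, and }k=1\text{ or }d\ge2.\label{N3}
\end{align}
The bound \eqref{N3} follows from \eqref{heavy2}. For \eqref{N2}, bound the $\ell_p$-norm by the $\ell_{p'}$-quasinorm with $p'<d/\mu$. The latter is $O_P(n^{1/p'})$ by Lemma \ref{card}(b), and $p'$ can be taken arbitrarily close to $d/\mu$.

For \eqref{N1}, put $Z_i=(W_iH_i^\mu)^p$. By Lemma \ref{card}(b), $\E Z_i^{1+\gamma}\le C$ for some $\gamma>0$. Hence $\E\sum_i(Z_i-n^{1/4})_+=o(n)$. Resampling the $j$th observation changes only $Z_j$ and those $Z_i$ for which $X_i$ is within $2r$ of the old or the new point. Their number has a bounded second moment, so the Efron--Stein inequality gives $\operatorname{Var}\sum_i(Z_i\wedge n^{1/4})\le Cn^{3/2}$. Thus $\sum_iZ_i\le Cn$ with probability tending to $1$, and \eqref{N1} follows from $U^mn^{1/p}=U^k$.

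\medskip
{\it Step 3. Local inequalities.} For a cube $Q$ of side $t$, let $|u|_Q=\sum_{|\alpha|=k}\|D^\alpha u\|_{L_p(Q)}$. Norms on $Q$ refer to the Lebesgue measure. We have
\begin{align}
\sup_Q|u|&\le C\big(t^{-d/2}\|u\|_{L_2(Q)}+t^m|u|_Q\big),\label{S1}\\
\sup_{x,x'\in Q}|u(x)-u(x')|&\le Ct^m|u|_Q&&\text{if }k=1,\label{S2}\\
t\sup_Q\|\nabla u\|&\le C\big(t^{-d/2}\|u\|_{L_2(Q)}+t^m|u|_Q\big)&&\text{if }m>1,\label{S3}\\
t\sup_Q\|\nabla u\|&\le C\big(\max_{\mathcal Z}|u|+t^m|u|_Q\big)&&\text{if }m>1.\label{S4}
\end{align}
Here $\mathcal Z\subset Q$ is any finite set that meets each of the $J^d$ congruent subcubes of $Q$, for a suitable integer $J=J(k,d)$.

By scaling, it suffices to check these for $t=1$. The Bramble--Hilbert lemma and the Sobolev embedding theorem \cite{BS} give a polynomial $P$ of degree less than $k$ with $\sup_Q|u-P|\le C|u|_Q$, and also $\sup_Q\|\nabla(u-P)\|\le C|u|_Q$ if $m>1$. All norms on these polynomials are equivalent, which proves \eqref{S1}--\eqref{S3}. For \eqref{S4}, note also that $\sup_Q|P|\le\max_{\mathcal Z}|P|+CJ^{-1}\sup_Q|P|$, and take $J\ge2C$.

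\medskip
{\it Step 4. The cost of typical points.} Divide $Q_0$ into $\lceil U\rceil^d$ congruent cubes, called cells, of side $t_0\asymp1/U$. Choose $K_0$ such that $\Pb(\eta\le\xi\le K_0|X=x)\ge\eta/2$ on $Q_0$. Call a cell \emph{good} if each of its $J^d$ subcubes contains a point $X_i$ with $i\le n/2$ and $\eta\le\xi_i\le K_0$. By assigning disjoint groups of $\lfloor n/(2J^d)\rfloor$ indices to the subcubes, we see that each cell is good with probability at least $c$ for large $n$. Changing one observation changes the number of good cells by at most one. By the bounded differences inequality, the event $\mathcal E$ that at least $cn$ cells are good has probability tending to $1$.

We claim that on $\mathcal E$, for large $n$, every interpolant with $\|u\|_{k,p}\le R$ satisfies
\begin{equation}\label{bulk}
\|u-f\|_{L_2}^2\ge c\min\big\{1,(U^k/R)^{d/m}\big\}.
\end{equation}
Let $t=t_0\wedge c_1(n^{1/p}/R)^{1/m}$. Inside each good cell, choose a cube $Q$ of side $t$ containing a point $X_i$ with $\xi_i\ge\eta$. These cubes have disjoint interiors, so at least half of them satisfy $|u|_Q\le Cn^{-1/p}R$. For these, \eqref{S1} applied to $u-f(X_i)$ gives
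\[
\eta\le C\big(t^{-d/2}\|u-f\|_{L_2(Q)}+t^{\beta\wedge1}+c_1^m\big).
\]
For small $c_1$ and large $n$, it follows that $\|u-f\|_{L_2(Q)}^2\ge ct^d$. Summing and using $\rho\ge\rho_{\min}$, we get $\|u-f\|_{L_2}^2\ge cnt^d$, which is \eqref{bulk}.

For $p<p_*$, part (i) now follows from \eqref{N1}. For $p=p_*$ it follows from \eqref{N2}, since then $R_n=U^k$. For $p>p_*$, we have
\begin{equation}\label{expo}
(U^k/R_n)^{d/m}=\begin{cases}n^{-(p-2d)/(p-d)}&\text{if }k=1,\\ n^{-(p-d)/(kp-d)}&\text{if }k\ge2.\end{cases}
\end{equation}
Together with \eqref{N3}, this proves (i) for $k=1$.

\medskip
{\it Step 5. The cost of a close pair.} Let $p>p_*$. In this step constants may depend on $\varepsilon$. Divide each good cell into $\lceil c_2U\rceil^d$ congruent small cubes. On $\mathcal E$ and for large $n$, their number lies between $n$ and $Cc_2^dn^2$, and their total mass is bounded below independently of $c_2$. Apply Lemma \ref{pair} to the second half of the sample, conditionally on the first. If $c_2$ is small, then with probability at least $1-\varepsilon/2$ some small cube, of side at most $CU^{-2}$, contains two design points whose labels differ by at least $\eta$. We work on this event, and let $u$ be any interpolant in $W^{k,p}$.

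If $k=1$, then \eqref{S2} gives $\|u\|_{k,p}\ge cU^{2m}$. If $k\ge2$, then $m>1$, and $\|\nabla u(x_*)\|\ge cU^2$ at some point $x_*$ of a good cell. By \eqref{S4} on that cell, $cU\le L+K_0+U^{-m}\|u\|_{k,p}$. In both cases $\|u\|_{k,p}\ge cR_n$ for large $n$. As $\varepsilon$ is arbitrary,
\begin{equation}\label{Nlow}
R_n/\Nn=O_P(1).
\end{equation}

Now let $k\ge2$ and $\|u\|_{k,p}\le R$, where $R\ge R_n$. Apply \eqref{S3} on a cube $Q\subset Q_0$ containing $x_*$, of side $t=c_3(U^2/R)^{1/(m-1)}$. We get
\[
cU^2t\le t^{-d/2}\|u-f\|_{L_2}+L+c_3^{m-1}U^2t.
\]
If $c_3$ is small and $U^2t\to\infty$, it follows that $\|u-f\|_{L_2}^2\ge cU^4t^{d+2}$ for large $n$.

For $d\ge2$, by \eqref{N3} we have $A\Nn\le R:=CR_n$ with probability at least $1-\varepsilon/2$. Then $t\asymp1/U$, and the loss is at least $cn^{-(d-2)/d}$. Combined with \eqref{bulk} and \eqref{expo}, this proves (i). For $d=1$, by \eqref{N2} we may take $R=n^{(m-1)/4}R_n$. Then $t\asymp n^{-5/4}$, and the loss is at least $cn^{1/4}$. The proof of (i) is complete.

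\medskip
{\it Step 6. Proof of (ii).} Here $p>p_*$, and $k=1$ or $d\ge3$. Let $\psi$ be a smooth $1$-Lipschitz function with $\psi(y)=y$ for $|y|\le L_0$ and $\psi'(y)=0$ for $|y|\ge L_0+1$. Let $\zeta$ be smooth, compactly supported and equal to $1$ on $\Bd$. Put $\bar g=\zeta\cdot\psi(\hat g_n)$. On $\Bd$ we have $|\bar g|\le L_0+1$ and $|\bar g-f|\le|\hat g_n-f|$. By \eqref{pilotder} and the chain rule, $\|\bar g\|_{k,p}\le C(T_nU)^k=o(R_n)$, since $m+\mu>k$.

Define $\tilde f_n=\bar g+v$, with $v$ as in Step 1 and $e_i=Y_i-\bar g(X_i)$. This is a smooth interpolant. In view of \eqref{pilot}, \eqref{vnorm} and \eqref{Nlow}, it remains to choose the $\tau_i$ so that
\begin{equation}\label{goal}
\|(F_i)_i\|_{\ell_p}=O_P(U^\mu),\qquad\|v\|_{L_2}^2=O_P(n^{-\kappa}).
\end{equation}

{\it Case $k=1$.} Let $\tau_0=U^{-\kappa}$ and $\tau_i=H_i^{-1}\wedge W_i\tau_0$. The second bound in \eqref{goal} follows directly from \eqref{vloss}. For the first, note that
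\[
F_i\le W_iH_i^m+W_i^{1-m}\tau_0^{-m}.
\]
The first term is covered by \eqref{heavy2}. The $\ell_p$-norm of the second is $O_P(n^{1/p}\tau_0^{-m})$, also for $p=\infty$, where $m=1$. Since $n^{1/p}=U^{1-m}$ and $\kappa m=2m-1$, this is $O_P(U^m)$.

{\it Case $k\ge2$.} Let $\theta=1-d/p$, so that $m=k-1+\theta$, and set
\[
\omega=\frac\theta{k-1},\qquad\tau_0=U^{-\theta/m},\qquad s_i=\tau_0\vee(H_i/U)^\omega,\qquad\tau_i=1\wedge W_is_i.
\]
Thus points with close neighbors receive wider supports. By the choice of $\omega$, we have $s_i=\tau_0$ exactly when $H_i\le1/\tau_0$. If $\tau_i=1$, then $F_i=W_iH_i$. Otherwise, $F_i\le W_i^{2-m}(1\vee s_iH_i)s_i^{-m}$. In both cases,
\[
F_i\le W_iH_i+W_i^{2-m}\big[U^\theta+U(H_i/U)^{\gamma_0}\big],\qquad\gamma_0=1-\omega(m-1).
\]
The term $W_iH_i$ is covered by \eqref{heavy2}. If $p=\infty$, then $m\ge2$, $\theta=1$ and $\gamma_0=0$, so the rest is at most $2U$. If $p<\infty$, then $W_i^{2-m}\le W_i$, $n^{1/p}U^\theta=U$ and $\gamma_0>1-\theta=d/p$. By Lemma \ref{card}(b) and \eqref{heavy} with $\gamma=\gamma_0p$, the rest has $\ell_p$-norm $O_P(U)$. This proves the first bound in \eqref{goal}.

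For the second, the $i$th term of the sum in \eqref{vloss} is at most $W_i^{4+d}(1\vee s_iH_i)^2s_i^d$. The indices with $H_i\le1/\tau_0$ contribute $O_P(\tau_0^d)$ to $\|v\|_{L_2}^2$. For the others we may restrict to $H_i\le A'U$, as in Step 1. By Lemma \ref{card}(c), their expected contribution is at most
\[
C\sum_yy^{2-d}(y/U)^{\omega(2+d)},
\]
where $y$ runs over the values $2^l/\tau_0\le A'U$, $l\ge0$. This is a geometric sum with $O(\log n)$ terms. Its first term is $\tau_0^{2d}$ and its last is $O(U^{2-d})$. If the terms increase, the sum is $O(U^{2-d})$. Otherwise it is $O(\tau_0^{2d}\log n)=O(\tau_0^d)$. Since $\tau_0^d=n^{-(p-d)/(kp-d)}$ and $U^{2-d}=n^{-(d-2)/d}$, the second bound in \eqref{goal} follows.
\end{proof}

\end{document}
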